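\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\defstyle}[1]{\textbf{#1}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathfrak M_*}
\newcommand{\NN}{\mathfrak N_*}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\ghp}{d_{GHP}}
\newcommand{\near}[1]{\rightsquigarrow_{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

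\title{A Short Proof That the Gromov-Hausdorff (-Prokhorov) Topology Is Polish for Boundedly-Compact Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Khezeli's theorem that the Gromov-Hausdorff-Prokhorov topology on boundedly-compact pointed measured metric spaces is generated by a complete separable metric. The Gromov-Hausdorff topology is included as the case of zero measures. It is shown that countably many explicit real invariants map the set of all such spaces homeomorphically onto a closed subset of $\R^{\N}$. The triangle inequality, separability and completeness are then inherited from $\R^{\N}$. The proof does not use the Hausdorff or Prokhorov metrics, couplings, or the corresponding theorem for compact spaces. The statement for the particular metric defined by Khezeli is derived afterwards as a consequence.
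\end{abstract}

\tableofcontents

\section{Introduction}

The metrization problem and its known solutions are reviewed in Subsection~\ref{subsec:background}. Subsection~\ref{subsec:contribution} describes the new proof and the sources of its ideas.

\subsection{Background on the Gromov-Hausdorff Topology}
\label{subsec:background}

\textbf{The Compact Case.}
Gromov~\cite{Gr81,Gr99} compares two compact metric spaces by placing them isometrically in a third space so that their Hausdorff distance is as small as possible. When the spaces carry finite measures, the Prokhorov distance of the measures is taken into account as well. The resulting \textit{Gromov-Hausdorff-Prokhorov (GHP) metric} is complete and separable~\cite{ADH13}. These two properties make the usual theory of weak convergence available for random compact spaces.

\textbf{The Non-Compact Case.}
Many limits of random structures are not compact, but are \textit{boundedly compact}: their closed balls are compact. For such spaces, a root is fixed and convergence is defined by approximate isometries on larger and larger balls~\cite{BBI,Vi09}. This definition does not come with a metric. Moreover, balls of a fixed radius need not converge when the spaces do, since points and mass can cross the boundary in the limit.

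\textbf{Known Metrizations.}
A complete separable metric was constructed for measured length spaces in~\cite{ADH13}, and for spaces without measures in, e.g.,~\cite{Le14}. The setting in which everything outside the support of the measure is discarded is treated in~\cite{ALW16}. The general theorem is due to Khezeli~\cite{Kh20}; see also~\cite{Kh23}. His metric compares a ball of one space with perturbed balls of the other, and its analysis rests on the compact case and on Strassen-type coupling theorems. Bate~\cite{Ba22} and Noda~\cite{No24} give other metrizations, in which the whole spaces are embedded in a common one and compared there by localized distances between sets and between measures. In these constructions, the distance is an infimum over ways of matching two spaces. So the triangle inequality, positivity, separability, completeness and the identification of the topology each need an argument.

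\subsection{The Contributions of This Paper}
\label{subsec:contribution}

Here, the distance is defined without matching the two spaces. A sequence of real numbers $\Phi(\X)$ is attached to each space $\X$, and the product metric of $\R^{\N}$ is pulled back by $\Phi$. Some coordinates of $\Phi(\X)$ tell how well a prescribed finite pattern of distances and masses can be realized in $\X$. The others bound the masses and the packing numbers of balls. The whole theorem (Theorem~\ref{thm:main}) then follows from three elementary lemmas:
\begin{enumerate}[(i)]
\item the coordinates are continuous (Lemma~\ref{lem:continuity});
\item they determine the space (Lemma~\ref{lem:injective});
\item if they stay bounded along a sequence, then a subsequence converges (Lemma~\ref{lem:compact}).
\end{enumerate}

Several ingredients are classical. The patterns are a pointed and measured version of Gromov's \textit{curvature sets}, which determine a compact metric space \cite[Section~3.27]{Gr99}. The closest earlier work is that of M\'emoli~\cite{Me12}, who uses these sets to study a modified Gromov-Hausdorff distance for compact spaces; see also the compactification in~\cite{NS24}. Describing a closed set by its distance function goes back to Wijsman~\cite{Wi66}. Deducing convergence from separating invariants and pre-compactness is the scheme used for the Gromov-weak topology in~\cite{GPW09}. Adding unbounded coordinates to make an image closed is the usual device for completely metrizing a $G_\delta$ set. Finally, Lemma~\ref{lem:compact} is Gromov's compactness theorem with measures (compare \cite[Theorem~8.1.10]{BBI}), proved here by the usual diagonal argument. What this paper adds is a choice of invariants that handles arbitrary measures, unbounded spaces and completeness together, and a choice of nets that avoids any study of the boundaries of balls.

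Section~\ref{sec:convergence} fixes the definitions, and Section~\ref{sec:metric} contains the complete proof of the main theorem. Section~\ref{sec:special} specializes it to spaces without measures and transfers it to the metric of~\cite{Kh20}, which is better suited to quantitative estimates. Nothing from~\cite{Kh20} is assumed.

\section{Pointed Measured Metric Spaces and Their Convergence}
\label{sec:convergence}

This section recalls the spaces under study and the convergence that is to be metrized.

\subsection{Notations}

The symbols $\wedge$ and $\vee$ stand for minimum and maximum, $t_+:=t\vee 0$ and $\N:=\{1,2,\ldots\}$. Every metric is written $d$. A set is \defstyle{$\epsilon$-separated} if its distinct points have distance at least $\epsilon$. A subset $A$ of $B$ is \defstyle{$\epsilon$-dense} in $B$ if each point of $B$ is within distance $\epsilon$ of a point of $A$. The image of a map $f$ is $\im f$, and its \defstyle{distortion} is $\dis f:=\sup_{x,y}|d(f(x),f(y))-d(x,y)|$.

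A \defstyle{PMM space} is a triple $\X=(X,o,\mu)$, where $X$ is a boundedly-compact metric space, $o\in X$ is the \defstyle{root}, and $\mu$ is a Borel measure that is finite on bounded sets. The measure need not have full support and may be zero. Put
\[
|x|:=d(o,x),\qquad X^{(r)}:=\{x\in X:|x|\le r\}.
\]
Two PMM spaces are identified if an isometry between them preserves the root and the measure. The set of the resulting classes is $\MM$. The notations $\X_n=(X_n,o_n,\mu_n)$ and $\Y=(Y,o_Y,\nu)$ are used throughout.

Measures on $X$ converge \defstyle{vaguely} if the integrals of all compactly supported continuous functions converge. Two standard facts about boundedly-finite measures on a boundedly-compact space are needed \cite[Theorem~4.2]{Ka17}: vague convergence is metrizable, and a set of measures is vaguely pre-compact if and only if it is uniformly bounded on each ball.

\subsection{The Gromov-Hausdorff-Prokhorov Convergence}

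The following is Definition~27.30 of~\cite{Vi09}, which is also the reference notion in~\cite{Kh20}.

\begin{definition}
\label{def:convergence}
One writes $\X_n\to\X$ if there are $r_n\to\infty$, $\epsilon_n\to0$ and Borel maps $f_n:X_n^{(r_n)}\to X$ such that
\begin{enumerate}
\item[(C1)] $f_n(o_n)=o$ and $\dis f_n\le\epsilon_n$;
\item[(C2)] $f_{n*}\mu_n\to\mu$ vaguely, where $\mu_n$ is restricted to the domain of $f_n$;
\item[(C3)] $\im f_n$ is an $\epsilon_n$-dense subset of $X^{(r_n)}$.
\end{enumerate}
The \defstyle{GHP topology} is the topology whose closed sets are the subsets of $\MM$ that are closed under this convergence.
\end{definition}

Note that (C1) gives $\big||f_n(x)|-|x|\big|\le\epsilon_n$. It will turn out that (C3) can be replaced by the weaker condition
\begin{enumerate}
\item[(C3$'$)] $d(x,\im f_n)\to0$ for every $x\in X$.
\end{enumerate}

\begin{lemma}
\label{lem:subsequence}
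If every subsequence of $(\X_n)_n$ has a further subsequence converging to $\X$, then $\X_n\to\X$.
\end{lemma}

\begin{proof}
Fix a metric $d_v$ for vague convergence on $X$. Let $e_n$ be the infimum of $1/r+\epsilon+d_v(f_*\mu_n,\mu)$ over all $r,\epsilon>0$ and all Borel maps $f:X_n^{(r)}\to X$ that satisfy (C1) and (C3) with these $r$ and $\epsilon$. A subsequence converges to $\X$ exactly when $e_n\to0$ along it. The claim follows.
\end{proof}

\section{A Complete Separable Metric}
\label{sec:metric}

In this section, the invariants are defined and the main theorem is stated. Its proof is given at the end, after the three lemmas.

\subsection{Definition of the Metric}

Let $\X$ be a PMM space. For $t>0$ and a nonempty compact set $S\subseteq X$, put
\[
V_t(S):=\int\big(t-d(y,S)\big)_+\,\mu(dy).
\]
For $k\in\N$ and $x=(x_1,\ldots,x_k)\in X^k$, set $x_0:=o$. The \defstyle{pattern} of $x$ is the vector $T_k(x)\in\R^{D_k}$ that lists, in a fixed order, the numbers
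\begin{align*}
&d(x_i,x_j) &&\text{for } 0\le i<j\le k,\\
&V_{1/l}(\{x_i:i\in I\}) &&\text{for } 1\le l\le k \text{ and } \emptyset\neq I\subseteq\{0,\ldots,k\}.
\end{align*}
The invariants of the first kind are
\begin{equation}
\label{eq:u}
u_{k,q}(\X):=\inf_{x\in X^k}\|T_k(x)-q\|_\infty,\qquad k\in\N,\ q\in\mathbb Q^{D_k}.
\end{equation}

For $m\in\N$, let $\pack_m(\X)$ be the largest size of a $\frac1m$-separated subset of $X^{(m)}$ that contains the root, and let
\[
b_m(\X):=\mu(X^{(m)})+\pack_m(\X).
\]
The function $b_m$ is not continuous, so it is replaced by a continuous upper bound. Define
\[
s_{m,k}(\X):=\sup_{x\in X^k}\ \min_{0\le i<j\le k}\Big(d(x_i,x_j)\wedge(m+1-|x_j|)\Big).
\]
These numbers lie in $[0,m+1]$ and are non-increasing in $k$. They tend to $0$ as $k\to\infty$, because $s_{m,k}>s>0$ yields $k+1$ points that are $s$-separated in the compact set $X^{(m+1)}$. So only finitely many terms are nonzero in the invariants of the second kind,
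\begin{equation}
\label{eq:p}
p_m(\X):=V_{m+1}(\{o\})+\sum_{k\ge1}\big(2m\,s_{m,k}(\X)-1\big)_+,\qquad m\in\N.
\end{equation}
Here $V_{m+1}(\{o\})\ge\mu(X^{(m)})$. Also, for $k<\pack_m(\X)$ one has $s_{m,k}\ge1/m$, so the $k$-th term is at least $1$. Hence
\begin{equation}
\label{eq:bp}
b_m\le p_m+1.
\end{equation}

\begin{definition}
Enumerate the countably many functions \eqref{eq:u} and \eqref{eq:p} as $\Phi_1,\Phi_2,\ldots$, let $\Phi:=(\Phi_i)_i:\MM\to\R^{\N}$, and define
\[
\rho(\X,\Y):=\sum_{i\ge1}2^{-i}\big(1\wedge|\Phi_i(\X)-\Phi_i(\Y)|\big).
\]
\end{definition}

\begin{theorem}
\label{thm:main}
The function $\rho$ is a complete separable metric on $\MM$, and $\rho(\X_n,\X)\to0$ if and only if $\X_n\to\X$. So $\rho$ generates the GHP topology, and $\Phi$ is a homeomorphism onto a closed subset of $\R^{\N}$. Moreover, replacing \textup{(C3)} by \textup{(C3$'$)} does not change the convergence.
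\end{theorem}

\subsection{Continuity of the Invariants}

\begin{lemma}
\label{lem:continuity}
If there are maps $f_n$ as in Definition~\ref{def:convergence} satisfying \textup{(C1)}, \textup{(C2)} and \textup{(C3$'$)}, then $\Phi(\X_n)\to\Phi(\X)$.
\end{lemma}

\begin{proof}
Say that tuples $x^n\in X_n^k$ \textit{tend to} $x\in X^k$ if their entries eventually lie in the domain of $f_n$ and $f_n(x_i^n)\to x_i$ for each $i$. We first show that this implies $T_k(x^n)\to T_k(x)$.

The distances converge by (C1). Fix $t>0$ and $I$, and put $S_n:=\{x_i^n:i\in I\}$, $S:=\{x_i:i\in I\}$, $g_n:=(t-d(\cdot,S_n))_+$ and $g:=(t-d(\cdot,S))_+$. Let $R:=\max_i|x_i|+t+1$. For large $n$, both $g_n$ and $g\circ f_n$ vanish outside $X_n^{(R)}$, and on this ball
\[
|g_n-g\circ f_n|\le\epsilon_n+\max_i d(f_n(x_i^n),x_i)\to0.
\]
The masses $\mu_n(X_n^{(R)})\le f_{n*}\mu_n(X^{(R+1)})$ are bounded by (C2). Therefore
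\begin{equation}
\label{eq:V}
\lim_n V_t(S_n)=\lim_n\int g\,d(f_{n*}\mu_n)=V_t(S).
\end{equation}

Next, each of $u_{k,q}$ and $-s_{m,k}$ has the form $\inf_xF(x)$, where $F(x)$ is a continuous function of $T_k(x)$ and $F(x)\ge\max_i|x_i|-c$ for a constant $c$ that does not depend on the space. By (C3$'$), every $x\in X^k$ is the limit of some tuples $x^n$. So
\[
\limsup_n\,\inf_{X_n^k}F\le\inf_{X^k}F.
\]
Conversely, choose $x^n$ with $F(x^n)\le\inf_{X_n^k}F+1/n$. The last inequality and the lower bound on $F$ show that the numbers $|x_i^n|$ are bounded. As $X$ is boundedly compact, every subsequence has a further subsequence that tends to some $x\in X^k$, and along it $F(x^n)\to F(x)\ge\inf_{X^k}F$. This proves the convergence of $u_{k,q}$ and $s_{m,k}$.

It remains to treat $p_m$. Its first term converges by \eqref{eq:V} with $I=\{0\}$. Choose $K$ with $s_{m,K}(\X)<1/(2m)$. The same inequality holds for $\X_n$ when $n$ is large. By monotonicity, only the terms with $k<K$ then contribute to \eqref{eq:p}, and each of them converges.
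\end{proof}

\subsection{The Invariants Determine the Space}

\begin{lemma}
\label{lem:injective}
If $u_{k,q}(\X)=u_{k,q}(\Y)$ for all $k$ and $q$, then $\X=\Y$ in $\MM$.
\end{lemma}

\begin{proof}
The infimum in \eqref{eq:u} is 1-Lipschitz in $q$, so the hypothesis extends to all $q\in\R^{D_k}$. Let $x_0=o,x_1,x_2,\ldots$ be a dense sequence in $X$, with repetitions allowed. Taking $q:=T_k(x_1,\ldots,x_k)$ gives tuples $y^k\in Y^k$ with
\[
\|T_k(y^k)-T_k(x_1,\ldots,x_k)\|_\infty<1/k.
\]
In particular, $|y_i^k|\le|x_i|+1$. So, along a diagonal subsequence, $y_i^k$ converges to a point $y_i\in Y$ for every $i$. Put $y_0:=o_Y$. By dominated convergence, $V_t(S_n)\to V_t(S)$ whenever $d(\cdot,S_n)\to d(\cdot,S)$ uniformly. Hence
\begin{equation}
\label{eq:same}
d(y_i,y_j)=d(x_i,x_j),\qquad V_{1/l}(\{y_i:i\in I\})=V_{1/l}(\{x_i:i\in I\})
\end{equation}
for all $i,j,l$ and all finite $I\ne\emptyset$.

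Thus $x_i\mapsto y_i$ extends to a root-preserving isometric embedding $\iota:X\to Y$. By symmetry, there is such an embedding $\kappa:Y\to X$. The map $\iota\circ\kappa$ sends each compact ball $Y^{(r)}$ isometrically into itself. It is onto this ball, since a point at distance $\delta>0$ from the image would have an infinite $\delta$-separated orbit. So $\iota$ is surjective, and we identify $Y$ with $X$ through it.

By \eqref{eq:same}, the measures $\mu$ and $\nu$ give the same value to $V_{1/l}(S)$ for finite subsets $S$ of the dense sequence. By approximation, the same holds for all nonempty compact $S$. As $l\to\infty$, the functions $(1-l\,d(\cdot,S))_+$ decrease to the indicator of $S$, and so $\mu(S)=\nu(S)$. Boundedly-finite measures that agree on compact sets are equal.
\end{proof}

\subsection{Completeness, Separability and Pre-Compactness}

The nets in the next proof are chosen in order of distance from the root. As a result, one net serves all smaller balls as well.

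\begin{lemma}
\label{lem:compact}
If $\sup_n b_m(\X_n)<\infty$ for every $m$, then $(\X_n)_n$ has a subsequence that converges in the sense of Definition~\ref{def:convergence}.
\end{lemma}

\begin{proof}
\textit{The nets.} Fix integers $L_m\ge\sup_nb_m(\X_n)$. In $X_n^{(m)}$, select the root first. Then repeatedly select a point nearest to the root among the points of $X_n^{(m)}$ at distance at least $1/m$ from all those already selected. The process stops with at most $L_m$ points. Adding copies of the root, write them as $(z_a^n)_{a\in J_m}$. Here the $J_m$ are disjoint ordered sets of size $L_m$, and the first element of $J_m$ labels the root. For every $x\in X_n^{(m)}$,
\begin{equation}
\label{eq:net}
\text{there is } a\in J_m \text{ with } d(x,z_a^n)\le1/m \text{ and } |z_a^n|\le|x|.
\end{equation}
Indeed, take the first selected point at distance less than $1/m$ from $x$. Either it is the root, or $x$ was still eligible when it was selected.

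\textit{The limit space.} Pass to a subsequence along which $d(z_a^n,z_b^n)$ converges for all $a,b\in J:=\bigcup_mJ_m$. The limits form a pseudo-metric on $J$. Let $X$ be the completion of its metric quotient, let $z_a\in X$ be the class of $a$, and let $o$ be the common class of the labels of the root. Since $J_m$ is finite, \eqref{eq:net} passes to the limit: it holds in $X$, with $z_a$ in place of $z_a^n$, for every $x=z_b$ with $|x|<m$. The points satisfying it form a closed set, so it holds for every $x\in X$ with $|x|<m$. In particular, the balls of $X$ are totally bounded, and $X$ is boundedly compact.

\textit{The maps.} For each $m$, pick $r_m\in(m-1,m)$ different from the finitely many numbers $|z_a|$, $a\in J_m$. Let $I_m:=\{a\in J_m:|z_a|\le r_m\}$. Pick $n=n_m>n_{m-1}$ so large that
\[
I_m=\{a\in J_m:|z_a^n|\le r_m\}\quad\text{and}\quad|d(z_a^n,z_b^n)-d(z_a,z_b)|\le1/m\ \text{ for } a,b\in J_m.
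\]
By \eqref{eq:net}, the points $(z_a^n)_{a\in I_m}$ are $\frac1m$-dense in $X_n^{(r_m)}$, and the points $(z_a)_{a\in I_m}$ are $\frac1m$-dense in $X^{(r_m)}$. For $x\in X_n^{(r_m)}$, let $f_m(x):=z_a$, where $a$ is the first element of $I_m$ with $d(x,z_a^n)\le1/m$. This Borel map preserves the root and has distortion at most $3/m$. Since $d(f_m(z_a^n),z_a)\le2/m$ for $a\in I_m$, its image is $\frac3m$-dense in $X^{(r_m)}$. So (C1) and (C3) hold.

\textit{The measure.} For $R\in\N$ and $n=n_m$, one has
\[
f_{m*}\mu_n(X^{(R)})\le\mu_n(X_n^{(R+3)})\le L_{R+3}.
\]
Hence, along a further subsequence, these measures converge vaguely to a boundedly-finite measure $\mu$ on $X$. This is (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:injective}, $\Phi$ is injective. So $\rho$ is a metric, and $\Phi$ is an isometry onto a subset of $\R^{\N}$ equipped with its usual complete separable product metric. In particular, $\rho$ is separable.

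Suppose that $\Phi(\X_n)$ converges to some $v\in\R^{\N}$. By \eqref{eq:bp} and Lemma~\ref{lem:compact}, every subsequence of $(\X_n)_n$ has a further subsequence converging to some $\Y$. By Lemma~\ref{lem:continuity}, $\Phi(\Y)=v$. Thus the image of $\Phi$ is closed, and $\rho$ is complete. By injectivity, $\Y$ does not depend on the subsequence, so $\X_n\to\Y$ by Lemma~\ref{lem:subsequence}.

Taking $v=\Phi(\X)$ shows that $\rho(\X_n,\X)\to0$ implies $\X_n\to\X$. Lemma~\ref{lem:continuity} gives the converse, even with (C3$'$) in place of (C3).
\end{proof}

\begin{corollary}[Pre-Compactness]
\label{cor:precompact}
A subset of $\MM$ is pre-compact if and only if each $b_m$ is bounded on it.
\end{corollary}

\begin{proof}
Sufficiency is Lemma~\ref{lem:compact}. Necessity follows from \eqref{eq:bp} and the continuity of $p_m$.
\end{proof}

\begin{remark}
The invariants $p_m$ cannot be omitted. Let $\X_n$ consist of $n$ points at mutual distance $1$, with the zero measure. Then each $u_{k,q}(\X_n)$ is eventually constant, but no subsequence converges.
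\end{remark}

\section{Special Cases and Connections to Other Metrics}
\label{sec:special}

Two consequences of Theorem~\ref{thm:main} are derived in this section.

\subsection{Spaces Without Measures}

Identify the set $\NN$ of boundedly-compact pointed metric spaces with the subset of $\MM$ on which the measure is zero. Gromov-Hausdorff convergence is defined as follows \cite[Definition~8.1.1]{BBI}. For all $r,\epsilon>0$ and all large $n$, there is a root-preserving map from the open $r$-ball of $X_n$ to $X$, with distortion less than $\epsilon$, such that the $\epsilon$-neighborhood of its image contains the open $(r-\epsilon)$-ball of $X$.

\begin{theorem}
The restriction of $\rho$ to $\NN$ is a complete separable metric that generates the Gromov-Hausdorff topology.
\end{theorem}

\begin{proof}
The set $\NN$ is closed in $\MM$ by (C2). Maps satisfying (C1) and (C3) restrict to maps as above once $r_n\ge r$ and $2\epsilon_n<\epsilon$. Conversely, letting $r\to\infty$ and $\epsilon\to0$ slowly, and restricting to closed balls of radius $r-1$, gives maps satisfying (C1) and (C3$'$). Lemma~\ref{lem:continuity} applies to them, since measurability plays no role for zero measures. Now use Theorem~\ref{thm:main}.
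\end{proof}

\subsection{Khezeli's Metric}

The main theorem is stated in~\cite{Kh20} for a particular distance $\ghp$. This subsection deduces that statement from Theorem~\ref{thm:main}.

Let $N_\eta(A)$ be the closed $\eta$-neighborhood of $A$, and let $d_H$ be the Hausdorff distance. The Prokhorov distance $d_P(\mu,\nu)$ of two finite measures is the infimum of those $\eta$ for which $\mu(A)\le\nu(N_\eta(A))+\eta$ and $\nu(A)\le\mu(N_\eta(A))+\eta$ for all closed $A$. It metrizes weak convergence on a compact space. For compact PMM spaces, let
\[
d^c(\X,\Y):=\inf\big\{d(o,o_Y)\vee d_H(X,Y)\vee d_P(\mu,\nu)\big\},
\]
where the infimum is over isometric embeddings of $X$ and $Y$ in a common compact space. Gluing two such spaces along the middle space shows that $d^c$ satisfies the triangle inequality.

Write $\X'\preceq\X$ if $X'$ is a compact subset of $X$, the roots agree and $\mu'\le\mu$. Let $\X^{(r)}$ be the ball $X^{(r)}$ with the restricted measure. For $0<\epsilon\le1$, write $\X\near{\epsilon}\Y$ if there is $\Y'$ such that
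\[
\Y^{(1/\epsilon-\epsilon)}\preceq\Y'\preceq\Y\quad\text{and}\quad d^c(\X^{(1/\epsilon)},\Y')<\epsilon/2.
\]
The distance of~\cite{Kh20} is
\[
\ghp(\X,\Y):=\inf\{\epsilon\in(0,1]:\X\near{\epsilon}\Y\text{ and }\Y\near{\epsilon}\X\},\qquad\inf\emptyset:=1.
\]

\begin{theorem}[Khezeli]
\label{thm:khezeli}
The function $\ghp$ is a complete separable metric on $\MM$ that generates the GHP topology.
\end{theorem}

The proof uses the classical theorem of Strassen (\cite{St65}, \cite[Theorem~11.6.2]{Du02}): if $\mu$ and $\nu$ have the same finite mass on a compact metric space, and $\nu(A)\le\mu(N_\eta(A))+\eta$ for all closed $A$, then some coupling of them gives mass at most $\eta$ to $\{d>\eta\}$.

Call a measure $\alpha$ on $\{(x,y):d(x,y)\le\eta\}$ an \defstyle{$\eta$-matching} of $\mu$ and $\nu$ if its marginals $\alpha_1,\alpha_2$ are such that $\mu-\alpha_1$ and $\nu-\alpha_2$ are nonnegative and have mass at most $\eta$. Its existence clearly implies $d_P(\mu,\nu)\le\eta$. Conversely, it exists if $d_P(\mu,\nu)<\eta$. To see this, give the lighter measure its missing mass at a new distant point, apply Strassen's theorem, and restrict the coupling to $\{d\le\eta\}$.

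The next lemma is a form of Lemma~3.12 of~\cite{Kh20}, with a shorter proof.

\begin{lemma}
\label{lem:restrict}
Let $\X$ and $\Y$ be compact, $d^c(\X,\Y)<\epsilon/2$, $r\ge\epsilon$ and $\X^{(r)}\preceq\X'\preceq\X$. Then there is $\Y'$ with $\Y^{(r-\epsilon)}\preceq\Y'\preceq\Y$ and $d^c(\X',\Y')<\epsilon/2$.
\end{lemma}

\begin{proof}
Embed the spaces so that the three terms in $d^c$ are less than some $\eta<\epsilon/2$. Let $Y':=Y\cap N_\eta(X')$ and $C:=Y^{(r-\epsilon)}$. Then $d_H(X',Y')\le\eta$. Every point of $X$ within $\eta$ of $C$ lies in $X^{(r)}$, and so $C\subseteq Y'$.

Let $\alpha$ be an $\eta$-matching of $\mu$ and $\nu$. Write $\mu'=g\mu$, where $0\le g\le1$, $g=1$ on $X^{(r)}$ and $g=0$ outside $X'$. Define
\[
\alpha'(dx,dy):=g(x)\,\alpha(dx,dy),\qquad\nu':=\alpha'_2+1_C\,(\nu-\alpha_2).
\]
Since $\alpha'=\alpha$ on $X\times C$, one has $1_C\nu\le\nu'\le\nu$. Also, $\nu'$ is carried by $Y'$. The measures $\mu'-\alpha_1'=g(\mu-\alpha_1)$ and $\nu'-\alpha_2'$ are nonnegative with mass at most $\eta$. So $\alpha'$ is an $\eta$-matching of $\mu'$ and $\nu'$, and $\Y':=(Y',o_Y,\nu')$ is as required.
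\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:khezeli}]
\textit{Step 1: $\ghp$ is a pseudo-metric.} It is symmetric, vanishes on the diagonal and is at most $1$. For the triangle inequality we follow~\cite{Kh20}. It suffices to show that $\X\near{\epsilon}\Y\near{\delta}\Z$ and $\gamma:=\epsilon+\delta<1$ imply $\X\near{\gamma}\Z$. Let $r:=1/\gamma$. Lemma~\ref{lem:restrict} gives $\Y'$ with $\Y^{(r-\epsilon)}\preceq\Y'\preceq\Y$ and $d^c(\X^{(r)},\Y')<\epsilon/2$. The points of $Y'$ are within $r+\epsilon\le1/\delta$ of the root, so $\Y'\preceq\Y^{(1/\delta)}$. A second application, with radius $r-\epsilon\geq\delta$, gives $\Z'$ with $\Z^{(r-\gamma)}\preceq\Z'\preceq\Z$ and $d^c(\Y',\Z')<\delta/2$. Hence $d^c(\X^{(r)},\Z')<\gamma/2$.

\textit{Step 2: convergence in $\ghp$ implies convergence in $\rho$.} Suppose $\X\near{\epsilon}\Y$, with witness $\Y'=(Y',o_Y,\nu')$. Embed the spaces so that the three terms in $d^c$ are less than $\epsilon/2$. By compactness, there is a finite-valued Borel map $f:X^{(1/\epsilon)}\to Y'$ that preserves the root and moves every point by less than $\epsilon/2$. Then
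\begin{equation}
\label{eq:map}
\dis f\le\epsilon,\qquad\im f\text{ is $\epsilon$-dense in }Y',\qquad d_P(f_*\mu,\nu')<\epsilon.
\end{equation}
Let $g$ be continuous with compact support in $Y^{(1/\epsilon-\epsilon)}$, and let $\omega_g$ be its modulus of continuity. An $\epsilon$-matching of $f_*\mu$ and $\nu'$ gives
\[
\Big|\int g\,d(f_*\mu)-\int g\,d\nu\Big|\le2\epsilon\|g\|_\infty+\omega_g(\epsilon)\,\nu(N_1(\supp g)).
\]
So, if $\ghp(\X_n,\Y)\to0$, these maps satisfy (C1), (C2) and (C3$'$), and Lemma~\ref{lem:continuity} applies.

\textit{Step 3: $\X_n\to\X$ implies $\ghp(\X_n,\X)\to0$.} Fix $\epsilon\in(0,1)$, and pick $r>1/\epsilon$ with $\mu(\{|x|=r\})=0$. Put $U:=\{x\in X:|x|<r\}$. For large $n$, let $h_n$ be the restriction to $X_n^{(r)}$ of the map $f_n$ in Definition~\ref{def:convergence}. Let $Y_n$ be the closure of $U\cup\im h_n$, and $\Y_n:=(Y_n,o,1_U\mu)$.

Each point of $U$ is a limit of points of $\im h_n$, and $U$ is totally bounded. So $\im h_n$ is $\delta_n$-dense in $Y_n$ for some $\delta_n\to0$ with $\delta_n>\epsilon_n$. The measures $h_{n*}\mu_n$ and $1_Uf_{n*}\mu_n$ are both at most $f_{n*}\mu_n$, and they differ only where $\big||x|-r\big|\le\epsilon_n$. By (C2), the choice of $r$ and the portmanteau theorem, $h_{n*}\mu_n\to1_U\mu$ weakly.

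Since $\dis h_n\le\delta_n$, the formula $d(x,y):=\inf_z\{d(x,z)+\delta_n+d(h_n(z),y)\}$ extends the metrics of $X_n^{(r)}$ and $Y_n$ to their disjoint union. There, $h_n$ moves points by at most $\delta_n$. Hence
\[
d^c(\X_n^{(r)},\Y_n)\le2\delta_n+d_P(h_{n*}\mu_n,1_U\mu)\to0.
\]
Once this is less than $\epsilon/2$, apply Lemma~\ref{lem:restrict} in both directions to the balls of radius $1/\epsilon$. As $\Y_n^{(1/\epsilon)}=\X^{(1/\epsilon)}$ and $\Y_n\preceq\X$, it gives $\X_n\near{\epsilon}\X$ and $\X\near{\epsilon}\X_n$.

\textit{Step 4: conclusion.} By Steps~2 and~3 and Theorem~\ref{thm:main}, $\ghp$ and $\rho$ have the same convergent sequences and the same limits. So $\ghp$ is a separable metric that generates the GHP topology. If $\X\near{\epsilon}\Y$ with $\epsilon<1/(2m)$, then \eqref{eq:map} gives
\[
\pack_m(\X)\le\pack_{2m}(\Y),\qquad\mu(X^{(m)})\le\nu(Y^{(2m)})+1.
\]
Therefore each $b_m$ is bounded along every $\ghp$-Cauchy sequence. By Lemma~\ref{lem:compact} and Step~3, such a sequence has a convergent subsequence, and hence converges.
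\end{proof}

\end{document}
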